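\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage[sc]{titlesec}

\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{prop}[theorem]{\sc Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{\sc Definition}
\newtheorem{example}[theorem]{\sc Example}
\newtheorem{remark}[theorem]{\sc Remark}
\numberwithin{equation}{section}

\renewcommand{\k}{\Bbbk}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sU}{\mathscr{U}}
\newcommand{\sJ}{\mathscr{J}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Cat}{\mathscr{C}at}
\newcommand{\Assoc}{\mathcal{A}ssoc}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\Mat}{\mathrm{Mat}}
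\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Cone}{\mathrm{Cone}}
\newcommand{\Fib}{\mathrm{Fib}}
\newcommand{\Triv}{\mathrm{Triv}}
\newcommand{\inj}{\text{-}\mathrm{inj}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lotimes}{\otimes^{\mathbb{L}}}

\title{\sc Weak units and Quillen model structures\\ on categories over a dg operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\footnotesize
\begin{center}\parbox{4.5in}{{\sc Abstract.}
Let $\cP$ be a non-symmetric dg operad over a commutative ring. We determine exactly when the category of small $\cP$-categories has a model structure of Dwyer--Kan type. A semi-model structure exists if and only if $\cP$ has a {\it weak unit}, that is, the compositions $\cP(m)\Lotimes_{\cP(1)}\cP(0)\to\cP(m-1)$ are quasi-isomorphisms. A closed model structure exists if and only if the weak unit is {\it stable}. Stability is automatic for a large class of operads. However, it fails for an operad quasi-isomorphic to the unital associative operad, even over a field, which disproves an expectation of Pavlov and Scholbach. As an application, we extend the theorems of Panero and Shoikhet on Kontsevich--Soibelman weakly unital dg categories from fields to all commutative rings, and from dg categories to $A_\infty$ categories.
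}\end{center}}

\section*{\sc Introduction}
\subsection{}
Tabuada [Tab] constructed a closed model structure on the category $\Cat_{dg}(\k)$ of small dg categories, with the quasi-equivalences as weak equivalences. Many natural examples, such as Fukaya categories and bar-cobar resolutions, are unital or associative only up to homotopy. One would like to have a similar model structure for them.

Several cases are known. Panero and Shoikhet treated the weakly unital dg categories of Kontsevich and Soibelman [KS] over a field, first with an idempotent weak unit [PS1] and then in general [PS2]. In both cases they obtained a model category Quillen equivalent to $\Cat_{dg}(\k)$. Ornaghi [Or] treated strictly unital $A_\infty$ categories and strict functors over a commutative ring.

Each of these is the category $\Cat_\cP(\k)$ of many-object algebras over some non-symmetric dg operad $\cP$. For a fixed set of objects, a model structure exists for every $\cP$ [Mu1], [Mu3]. For varying sets of objects, Muro [Mu2] constructed the Dwyer--Kan model structure on strictly enriched categories over a very general base. Pavlov and Scholbach [PSch, Sect.~9.2] expressed the expectation that, over such a base, it exists for every non-symmetric operad.

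\subsection{}
We solve the existence problem for all non-symmetric dg operads over all commutative rings. Call a model structure on $\Cat_\cP(\k)$ {\it of Dwyer--Kan type} if it has the usual trivial fibrations and its weak equivalences induce quasi-isomorphisms of Hom complexes. Our main result, Theorem \ref{main}, says the following.
\begin{itemize}
\item[(1)] A {\it semi-}model structure of Dwyer--Kan type exists if and only if $\cP$ has a {\it weak unit}, meaning that all the maps
\begin{equation}\label{equnit}
\circ_i\colon\ \cP(m)\Lotimes_{\cP(1)}\cP(0)\longrightarrow\cP(m-1),\qquad 1\le i\le m,
\end{equation}
are quasi-isomorphisms.
\item[(2)] A closed model structure of Dwyer--Kan type exists if and only if the weak unit is {\it stable}. This means that \eqref{equnit} remains a quasi-isomorphism when the outer inputs are filled with morphisms of arbitrary $\cP$-categories (Definition \ref{defunit}).
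\end{itemize}
No flatness, cofibrancy or associativity is assumed. A map of operads with weak units induces a Quillen equivalence if and only if it is a quasi-isomorphism (Theorem \ref{quillen}).

The two conditions coincide for semi-free operads, and for semi-free extensions of the associative operads (Theorem \ref{flatmain}). They differ in general. Over any non-zero ring there is an operad, quasi-isomorphic to the operad $\Assoc_+$ of unital associative algebras, for which no closed model structure of Dwyer--Kan type exists (Theorem \ref{counter}). So the expectation of [PSch] fails already for complexes over a field.

Theorem \ref{ks} is the application to weakly unital categories. Over any commutative ring, the categories of [PS1] and [PS2] are model categories Quillen equivalent to $\Cat_{dg}(\k)$. So are the categories of Kontsevich--Soibelman weakly unital $A_\infty$ categories and of Fukaya homotopy unital $A_\infty$ categories. All functors in this paper are strict, and we consider no base other than complexes.

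\subsection{}
The paper is organized as follows.

In Section 1 we describe free extensions of $\cP$-categories, define weak units, and construct the homotopy category of a $\cP$-category. The formula for free extensions is a many-object form of the usual formula for enveloping operads, see [Fr]. Condition \eqref{equnit} is a derived form of the notion of a unit in a multicategory, see [He].

In Section 2 we prove the main theorem. For sufficiency we follow the scheme of [Tab] and [PS1], with a version of Kontsevich's two-object category [K], [Dr, 3.7]; a version for weakly unital dg categories appears in [PS2]. We need neither its cohomology nor pretriangulated hulls. For necessity, we make an arbitrary arrow invertible by placing it in a unipotent $2\times2$ matrix.

Section 3 deals with change of operad. Section 4 contains the sufficient condition for stability and the counterexample. In Section 5 we turn to weakly unital categories. The cohomology of their dg operads was computed over a field in [PS1]; we give a different proof, valid over any ring.

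\section{\sc Categories over a dg operad}
Throughout, $\k$ is a commutative ring. Complexes are unbounded and cohomologically graded. Morphisms are composed from left to right, and Koszul signs are understood.

A dg module over a dg algebra or a dg category is {\it semi-free} if it is free as a graded module on a well-ordered basis, and the differential of each basis element involves only earlier ones. For $M$ semi-free, $-\otimes M$ and $\Hom(M,-)$ preserve quasi-isomorphisms, and $\Hom(M,-)$ preserves surjections. We also use that the finite multisets in a well-ordered set are well-ordered, in such a way that replacing an element by finitely many smaller ones decreases a multiset.

\subsection{\sc The definition}
Let $\cP=\{\cP(n)\}_{n\ge0}$ be a non-symmetric dg operad, and let $R$ be the dg algebra $\cP(1)$.

\begin{defn}
A {\it $\cP$-category} $A$ consists of a set $\Ob(A)$, complexes $A(x,y)$, and chain maps
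$$
\cP(n)\otimes A(x_0,x_1)\otimes\dots\otimes A(x_{n-1},x_n)\to A(x_0,x_n),\qquad n\ge0,
$$
compatible with the operadic compositions and the operadic identity. A {\it functor} is a map on objects together with chain maps on Hom complexes which commute with all operations. The resulting category is denoted by $\Cat_\cP(\k)$.
\end{defn}

Each $A(x,y)$ is a left $R$-module. A functor is a {\it local} quasi-isomorphism (or surjection) if it is one on every Hom complex.

The $\cP$-categories are the models of a finitary essentially algebraic theory. So $\Cat_\cP(\k)$ is locally finitely presentable [AR, Ch.~3.D]. In particular it is complete and cocomplete, and filtered colimits are computed on objects and morphisms. Coproducts are disjoint unions, with zero complexes between different components. We write $\one$ for the $\cP$-category with one object and endomorphisms $\cP(0)$. A functor $\one\to A$ is the same as an object of $A$. We put $\two=\one\sqcup\one$, with objects $0$ and $1$.

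\subsection{\sc String modules and free extensions}
Let $\Pi$ be the dg category with objects $0,1,2,\dots$ and
$$
\Pi(a,b)=\bigoplus_{a_1+\dots+a_b=a}\cP(a_1)\otimes\dots\otimes\cP(a_b),
$$
composed by substitution. Left $\Pi$-modules are covariant dg functors to complexes, and $Y_n=\Pi(n,-)$ are the representable ones. For objects $x,y$ of a $\cP$-category $A$, the {\it string module} $A^\bullet(x,y)$ is the left $\Pi$-module
$$
a\mapsto\bigoplus_{x=x_0,\,x_1,\dots,\,x_a=y}A(x_0,x_1)\otimes\dots\otimes A(x_{a-1},x_a).
$$
Its value at $a=0$ is $\k$ if $x=y$, and $0$ otherwise. The free $\cP$-category on the quiver $0\to1\to\dots\to n$ has $\Hom(i,j)=\cP(j-i)$ for $i\le j$, and its string module from $0$ to $n$ is $Y_n$. In particular, the string module of $\one$ is $Y_0$.

For left $\Pi$-modules $X_1,\dots,X_r$, define the left $R$-module
$$
T(X_1,\dots,X_r)=\cP(\bullet+\dots+\bullet)\otimes_{\Pi^{\otimes r}}(X_1\otimes\dots\otimes X_r).
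$$
A left $R$-module $M$ is allowed as an argument. It stands for $Y_1\otimes_RM$, that is, $M$ is tensored over $R$ with one input of the operad. Thus $T(M)=M$ and $T(\,)=\cP(0)$. An argument $Y_n$ may be replaced by $n$ arguments $R$; in particular, $Y_0$ may be omitted.

An $R$-linear chain map $M\to T(X_1,\dots,X_r)$ induces, by operadic composition, {\it substitution maps}
$$
T(\dots,M,\dots)\to T(\dots,X_1,\dots,X_r,\dots).
$$
Homotopic maps induce homotopic substitutions, and substitutions in different arguments commute.

Let $A$ be a $\cP$-category, and let $M_e$ be a family of left $R$-modules, each with a source $y_e$ and a target $z_e$ in $\Ob(A)$. The {\it free extension} $A\langle M_e\rangle$ is the universal $\cP$-category under $A$ equipped with $R$-linear maps $M_e\to\Hom(y_e,z_e)$.

\begin{lemma}\label{free}
The free extension has the same objects as $A$, and its Hom complex from $s$ to $t$ is
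$$
\bigoplus_{n\ge0}\ \bigoplus_{e_1,\dots,e_n}
T\big(A^\bullet(s,y_{e_1}),M_{e_1},A^\bullet(z_{e_1},y_{e_2}),\dots,M_{e_n},A^\bullet(z_{e_n},t)\big).
$$
The summand $n=0$ is $T(A^\bullet(s,t))=A(s,t)$.
\end{lemma}
\begin{proof}
The displayed complex is spanned by operations applied formally to composable strings of elements of $A$ and of the $M_e$. The relations evaluate an operation on a substring lying in $A$, or a unary operation on an element of $M_e$. Operadic composition and concatenation of strings respect these relations, and define a $\cP$-category under $A$. Evaluation of the formal expressions gives the universal property.
\end{proof}

For a left $R$-module $M$, put
$$
A_M(x,y)=\Hom_R(M,A(x,y)),
$$
so that $A_R=A$. Given a cycle $b\in A_M(y,z)$ of degree $n+1$, one can universally adjoin an element $e$ of degree $n$ with $de=b$. We call this {\it attaching an $M$-cell}. As a graded $\cP$-category, the result is $A\langle M[-n]\rangle$. Its differential has additional terms, each replacing one occurrence of $e$ by $b$. If $M$ is semi-free, attaching an $M$-cell amounts to attaching a well-ordered sequence of $R$-cells, one for each basis element.

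A $\cP$-category is {\it cellular} if it is obtained from a coproduct of copies of $\one$ by attaching a well-ordered sequence of $R$-cells.

\begin{lemma}\label{cellular}
The string modules of a cellular $\cP$-category are semi-free.
\end{lemma}
\begin{proof}
As a graded module, $A^\bullet(x,y)$ is the direct sum, over all paths of cells $e_1\dots e_n$ from $x$ to $y$, of shifted copies of $Y_n$. The differential of a path involves only paths with a smaller multiset of cells.
\end{proof}

\subsection{\sc Operads with a weak unit}
Fix a quasi-isomorphism of left $R$-modules $\varepsilon\colon U\to\cP(0)$ with $U$ semi-free. Substitution of $\varepsilon$ gives the {\it deletion maps}
$$
\partial\colon T(X_1,\dots,X_i,U,X_{i+1},\dots,X_r)\to T(X_1,\dots,X_r).
$$

\begin{defn}\label{defunit}
The operad $\cP$ has a {\it weak unit} if $\partial\colon T(Y_a,U,Y_b)\to T(Y_a,Y_b)$ is a quasi-isomorphism for all $a,b\ge0$. It has a {\it stable weak unit} if both deletion maps
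\begin{equation}\label{eqstable}
T(L,U,R,L')\longrightarrow T(L,R,L')\longleftarrow T(L,R,U,L')
\end{equation}
are quasi-isomorphisms for all string modules $L$ and $L'$.
\end{defn}

The first condition is \eqref{equnit}. It follows from the second, because the $Y_n$ are string modules. Neither depends on $(U,\varepsilon)$, which is unique up to homotopy equivalence.

\begin{example}\label{exunit}
(1) Suppose that $H^*(\cP)\cong\Assoc_+$, and let $j\in\cP(0)$ be a cycle representing the unit. One can take $U=R$ and $\varepsilon(\theta)=\theta\circ j$. Deletion is insertion of $j$, so $\cP$ has a weak unit.

(2) Let $\cP(n)=\k[[t_1,\dots,t_n]]$, where $\theta\circ_i\theta'$ substitutes the sum of the variables of $\theta'$ for $t_i$ and multiplies by $\theta'$. Here $U=\Cone(t\colon R\to R)$, and $\cP$ has a weak unit because $t_i$ is not a zero divisor.

(3) For $\k\ne0$, the operad $\Assoc$ of non-unital associative algebras has no weak unit.
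\end{example}

\begin{lemma}\label{delete}
{\rm(a)} If $\cP$ has a weak unit, a deletion map is a quasi-isomorphism whenever all the other arguments are retracts of semi-free modules.

{\rm(b)} If $\cP$ has a stable weak unit, then
$$
\partial\colon T(L_0,U,M_1,L_1,\dots,M_n,L_n)\to T(L_0,M_1,L_1,\dots,M_n,L_n)
$$
is a quasi-isomorphism for $n\ge1$, all string modules $L_i$ and all semi-free $R$-modules $M_i$.
\end{lemma}
\begin{proof}
(a) The cone of $\partial$ is acyclic when the arguments are representable. Replace them by semi-free modules one at a time, and pass to retracts.

(b) In the same way we may assume $M_1=R$. Write $L_i=A_i^\bullet(y_i,z_i)$. Let $C$ be the free extension of $A_1\sqcup\dots\sqcup A_n$ by the modules $M_i\colon z_{i-1}\to y_i$, $2\le i\le n$. By Lemma \ref{free}, our map is the map on $\Hom(y_0,z_n)$ of the functor
$$
(A_0\sqcup\one\sqcup C)\langle z_0\xrightarrow{U}*\xrightarrow{R}y_1\rangle
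\longrightarrow(A_0\sqcup C)\langle z_0\xrightarrow{R}y_1\rangle
$$
which sends the object $*$ of $\one$ to $z_0$ and is $\varepsilon$ on $U$. Apply Lemma \ref{free} again, now treating $C$ as given. The map becomes the first map of \eqref{eqstable}, with $L=L_0$ and $L'=C^\bullet(y_1,z_n)$.
\end{proof}

\subsection{\sc The homotopy category}\label{sectionho}
Suppose that $\cP$ has a weak unit, and let $M$ be $R$ or $U$. The deletions $T(U,M)\to M$ and $T(M,U)\to M$ are quasi-isomorphisms. As $M$ is semi-free, they have $R$-linear sections up to homotopy,
$$
\lambda_M\colon M\to T(U,M),\qquad \rho_M\colon M\to T(M,U),
$$
and these are unique up to homotopy. The two deletions $T(U,U)\to U$ have the same composite with $\varepsilon$, so they are homotopic. We may therefore take $\lambda_U=\rho_U$, and we denote this map by $\Delta$.

Let $f\in A_U(x,y)$ and $a\in A_M(y,z)$. The operations of $A$ give a map $T(f,a)\colon T(U,M)\to A(x,z)$, and we set
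$$
f\cdot a=T(f,a)\circ\lambda_M\in A_M(x,z).
$$
Products $a\cdot f$ are defined in the same way by $\rho_M$. These products satisfy the Leibniz rule and are strictly preserved by functors. Let $1_x\in A_U(x,x)$ be the composite $U\to\cP(0)\to A(x,x)$.

\begin{lemma}\label{ho}
The modules $hA(x,y)=H^0A_U(x,y)$ form a category $hA$. It acts on the graded modules $H^*A_M(x,y)$ from the left and from the right. In particular, multiplication by a cycle which is invertible in $hA$ is a quasi-isomorphism.
\end{lemma}
\begin{proof}
The products $(f\cdot g)\cdot a$ and $f\cdot(g\cdot a)$ are the composites of $T(f,g,a)$ with two maps $M\to T(U,U,M)$. Both are sections up to homotopy of the quasi-isomorphism $T(U,U,M)\to M$, so they are homotopic. Also $1_x\cdot a=a\circ\partial\circ\lambda_M$, and $\partial\circ\lambda_M$ is homotopic to the identity. The right action is symmetric.
\end{proof}

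Up to canonical isomorphism, $hA$ does not depend on the choices. In Example \ref{exunit}(1) it is the usual category $H^0(A)$.

\section{\sc A closed model structure on $\Cat_\cP(\k)$}
\subsection{\sc The statement of the result}
We use {\it semi-model structures} in the sense of Spitzweck's $J$-semi model categories [Sp]. The axioms are those of a closed model category, with two exceptions. Trivial cofibrations must lift against fibrations only when their source is cofibrant. A map must factor as a trivial cofibration followed by a fibration only when its source is cofibrant. (Stability of fibrations and trivial fibrations under pull-back is included as an axiom.) Cofibrations are still the maps with the left lifting property against trivial fibrations.

The cofibrant objects of a semi-model category form a category of cofibrant objects in the sense of K.~Brown. Hence, by [GJ, Lemma II.8.5]:
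\begin{itemize}
\item[(G)] the push-out of a weak equivalence between cofibrant objects along a cofibration is a weak equivalence.
\end{itemize}

Let $\Triv$ be the class of functors which are surjective on objects and are surjective quasi-isomorphisms on all Hom complexes.

\begin{defn}
A model or semi-model structure on $\Cat_\cP(\k)$ is {\it of Dwyer--Kan type} if its class of trivial fibrations is $\Triv$ and all its weak equivalences are local quasi-isomorphisms.
\end{defn}

This definition makes sense for every operad. When $\cP$ has a weak unit, let $W$ be the class of functors $F\colon A\to B$ such that
\begin{itemize}
\item[(W1)] $F$ is a local quasi-isomorphism,
\item[(W2)] $hF\colon hA\to hB$ is an equivalence of categories.
\end{itemize}
By (W1), $hF$ is automatically fully faithful. Let $\Fib$ be the class of functors such that
\begin{itemize}
\item[(F1)] $F$ is a local surjection,
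\item[(F2)] every isomorphism $Fx\to z$ in $hB$ is the image of an isomorphism $x\to y$ in $hA$.
\end{itemize}

\begin{theorem}\label{main}
Let $\cP$ be a non-symmetric dg operad over a commutative ring $\k$.
\begin{itemize}
\item[(1)] $\Cat_\cP(\k)$ has a semi-model structure of Dwyer--Kan type if and only if $\cP$ has a weak unit.
\item[(2)] $\Cat_\cP(\k)$ has a closed model structure of Dwyer--Kan type if and only if $\cP$ has a stable weak unit.
\end{itemize}
In either case there is such a structure with weak equivalences $W$ and fibrations $\Fib$. It is cofibrantly generated by the sets $I$ and $J$ below, and all its objects are fibrant.
\end{theorem}

\subsection{\sc The sets $I$ and $J$}
Let $D(n)$ be the complex with basis $e,de$, where $\deg e=n$, and let $S(n)$ be the subcomplex spanned by $de$. For a complex $V$, let $\two[V]$ be the free extension of $\two$ by $R\otimes V\colon0\to1$. Consider the inclusions
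$$
\alpha(n)\colon\two\to\two[D(n)],\qquad\beta(n)\colon\two[S(n)]\to\two[D(n)].
$$
Let $I$ consist of $\varnothing\to\one$ and all $\beta(n)$, $n\in\mathbb Z$. We write $I\inj$ for the class of functors with the right lifting property (RLP) against $I$. The usual lifting properties of complexes give, for any $\cP$,
\begin{equation}\label{eqiinj}
I\inj=\Triv.
\end{equation}
The $I$-cell complexes are the cellular $\cP$-categories. We call their retracts {\it cofibrant}.

From here to the end of Section \ref{sectionsuff}, assume that $\cP$ has a weak unit. We define the {\it Kontsevich $\cP$-category} $\sK$ by attaching five $U$-cells to $\two$. First attach $f\colon0\to1$ and $g\colon1\to0$ of degree $0$, and $h_0\colon0\to0$ of degree $-1$, with
\begin{equation}\label{eqk1}
df=0,\qquad dg=0,\qquad dh_0=f\cdot g-1_0.
\end{equation}
By Lemma \ref{ho}, the cycle $f\cdot(g\cdot f-1_1)$ is now cohomologous to $(f\cdot g-1_0)\cdot f$, which is exact. Fix an element $\omega$ of degree $-1$, in the $\cP$-category constructed so far, with
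$$
d\omega=f\cdot(g\cdot f-1_1).
$$
Then attach $h_1\colon1\to1$ of degree $-1$ and $r\colon0\to1$ of degree $-2$, with
\begin{equation}\label{eqk2}
dh_1=g\cdot f-1_1,\qquad dr=f\cdot h_1-\omega.
\end{equation}
The class of $f$ is invertible in $h\sK$.

Let $\kappa\colon\one\to\sK$ be the inclusion of the object $0$. Let $J$ consist of $\kappa$ and all $\alpha(n)$, $n\in\mathbb Z$. Every element of $J$ is a relative $I$-cell complex.

\subsection{\sc The lifting properties}
\begin{lemma}\label{lift}
Let $F\colon A\to B$ be a local surjection, and let $G\colon\sK\to B$ be a functor. Let $\xi\in A_U(x,y)$ be a cycle of degree $0$, invertible in $hA$, with $Fx=G0$, $Fy=G1$ and $F\xi=Gf$. Then $G$ lifts to a functor $\sK\to A$ sending $f$ to $\xi$.
\end{lemma}
\begin{proof}
For $z\in\Ob(A)$, consider the complex
$$
C_z^n=A_U(y,z)^n\oplus A_U(x,z)^{n-1},\qquad D(a,b)=(da,\ \xi\cdot a-db).
$$
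It is a shifted cone of multiplication by $\xi$, so it is acyclic by Lemma \ref{ho}. The functor $F$ maps it onto the analogous acyclic complex for $B$, and the kernel is acyclic. Consequently, for a cycle $c\in C_z$, every solution of $Du=Fc$ lifts to a solution of $Du=c$.

Equations \eqref{eqk1} read $D(g,h_0)=(0,1_x)$ in $C_x$. So we can lift $(Gg,Gh_0)$, and this determines the image of $\omega$ in $A$. Equations \eqref{eqk2} then read $D(h_1,r)=(g\cdot\xi-1_y,\ \omega)$ in $C_y$. The right-hand side is a cycle by the choice of $\omega$. So we can lift $(Gh_1,Gr)$ as well.
\end{proof}

Take for $B$ the terminal $\cP$-category, which has one object and zero morphisms. We see that every cycle which is invertible in $hA$ extends to a functor $\sK\to A$.

\begin{prop}\label{rlp}
One has $J\inj=\Fib$ and $I\inj=\Fib\cap W$. The class $W$ is closed under retracts and transfinite compositions, and has the two-out-of-three property.
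\end{prop}
\begin{proof}
The RLP against all $\alpha(n)$ is (F1). The RLP against $\kappa$ implies (F2), by the remark just made. Conversely, let $F\colon A\to B$ be in $\Fib$, and let $G\colon\sK\to B$ satisfy $G0=Fx$. By (F2), the class of $Gf$ lifts to an invertible class $[\xi]$ with source $x$. By (F1), we can change $\xi$ by a boundary so that $F\xi=Gf$. Now Lemma \ref{lift} applies. Thus $J\inj=\Fib$.

We have $I\inj\subset J\inj$, and $I\inj\subset W$ by \eqref{eqiinj}. A functor in $\Fib\cap W$ is surjective on objects by (W2) and (F2), so it lies in $\Triv$.

The only non-formal case of the two-out-of-three property is the following: if $F\colon A\to B$ and $GF$ are in $W$, then $G$ satisfies (W1). This holds for pairs of objects in the image of $F$. Every object of $B$ is isomorphic in $hB$ to such an object, so it holds for all pairs by Lemma \ref{ho}. Closure under retracts is immediate. Closure under transfinite compositions follows by induction: cohomology commutes with filtered colimits, and each object of the colimit comes from some stage.
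\end{proof}

\subsection{\sc The proof of Theorem \ref{main}: sufficiency}\label{sectionsuff}
\begin{prop}\label{pushout}
Let $A\to B$ be a push-out of an element of $J$. Suppose that $A$ is cofibrant, or that the weak unit of $\cP$ is stable. Then $A\to B$ is in $W$.
\end{prop}
\begin{proof}
For $\alpha(n)$, we have $B=A\langle R\otimes D(n)\rangle$. The $R$-module $R\otimes D(n)$ is contractible, hence so are all the summands in Lemma \ref{free} other than $A(s,t)$.

Now let $B$ be the push-out of $\kappa$ along an object $x$ of $A$. It has one new object $*$, isomorphic to $x$ in $hB$. So it suffices to show that $B(s,t)/A(s,t)$ is acyclic for $s,t\in\Ob(A)$.

As a graded $\cP$-category, $B$ is the free extension of $A\sqcup\one$ by five shifted copies of $U$:
$$
f,r\colon x\to*,\qquad g\colon*\to x,\qquad h_0\colon x\to x,\qquad h_1\colon*\to*.
$$
By Lemma \ref{free}, $B(s,t)/A(s,t)=\bigoplus_wB_w$ as a graded module, where $w$ runs over the non-empty words in these letters.

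The string modules of $A\sqcup\one$ between $*$ and objects of $A$ vanish. Hence, if $B_w\ne0$, the first letter of $w$ is $h_0$, $r$ or $f$, and an initial $f$ is followed by $g$ or $h_1$. So $w$ has exactly one of the forms
\begin{equation}\label{eqforms}
h_0w',\qquad fgw',\qquad rw',\qquad fh_1w'.
\end{equation}

Assign to $w$ the pair of numbers
$$
\big(\#h_1+\#r,\ \ \#f+\#g+2\#h_0+\#r\big),
$$
where $\#$ counts occurrences in $w$, and order such pairs lexicographically. The element $\omega$ involves only $f,g,h_0$. So \eqref{eqk1} and \eqref{eqk2} show that the differential does not increase the pair. The terms which preserve it are the internal differential of $B_w$ and the replacements $h_0\mapsto f\cdot g$ and $r\mapsto f\cdot h_1$.

Filter the associated graded complex once more, by the number of letters $h_0$ and $r$ in the tail $w'$ of \eqref{eqforms}. A replacement inside $w'$ lowers this number. The new associated graded complex is therefore a direct sum of shifted cones of maps
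$$
B_{h_0w'}\to B_{fgw'},\qquad B_{rw'}\to B_{fh_1w'}.
$$
Both filtrations are increasing, exhaustive and well-ordered. So it remains to show that these maps are quasi-isomorphisms.

The string module from $*$ to $*$ is $Y_0$. Hence, up to shift and sign, each map is the substitution of $\Delta$,
$$
T(L_0,U,L_1,U,\dots,U,L_n)\to T(L_0,U,U,L_1,U,\dots,U,L_n),
$$
where the $L_i$ are string modules of $A\sqcup\one$. Its composite with deletion of the first $U$ is homotopic to the identity. This deletion is a quasi-isomorphism: by Lemmas \ref{cellular} and \ref{delete}(a) if $A$ is cofibrant, and by Lemma \ref{delete}(b) if the weak unit is stable.
\end{proof}

We conclude by the argument of [Ho, Th.~2.1.19]. Define the cofibrations by the left lifting property against $I\inj=\Fib\cap W$. The small object argument for $I$ factors every functor as a cofibration followed by a trivial fibration.

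The small object argument for $J$ factors every $F\colon A\to B$ as a relative $J$-cell complex $i$ followed by some $q\in\Fib$. Suppose that $A$ is cofibrant, or that the weak unit is stable. In the first case all stages of $i$ are cofibrant. So in both cases $i$ is a trivial cofibration, by Propositions \ref{rlp} and \ref{pushout}. If $F$ is itself a trivial cofibration, then $q\in\Fib\cap W$, and $F$ is a retract of $i$. Hence $F$ lifts against $\Fib$.

The remaining axioms follow from Proposition \ref{rlp}. The structure is of Dwyer--Kan type by \eqref{eqiinj}. Every functor to the terminal object satisfies (F1) and (F2), so all objects are fibrant. \qed

\subsection{\sc The proof of Theorem \ref{main}: necessity}
Now let $\cP$ be arbitrary, and suppose that $\Cat_\cP(\k)$ has a model or semi-model structure of Dwyer--Kan type. By \eqref{eqiinj}, relative $I$-cell complexes are cofibrations. Choose $\varepsilon\colon U\to\cP(0)$ to be surjective.

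\medskip
{\it Step 1: a weak equivalence.}
Let $\sU=\two\langle U\colon0\to1\rangle$. Its endomorphism complexes are $\cP(0)$, while $\sU(0,1)=U$ and $\sU(1,0)=0$. Let $\sE$ be the $\cP$-category with objects $0,1$ and all four Hom complexes equal to $\cP(0)$. The map $\varepsilon$ defines a functor $\sU\to\sE$. By the small object argument for the $\beta(n)$, it factors as
$$
\sU\to\sJ\to\sE,
$$
a cofibration followed by a trivial fibration, with $\Ob(\sJ)=\{0,1\}$. The composite $\sJ\to\sE\to\one$ is also a trivial fibration.

Let $L=A^\bullet(s,x)$ and $L'=A'^{\,\bullet}(y,t)$ be string modules. In the semi-model case, assume that $A$ and $A'$ are cofibrant. For $X=\sU,\sJ,\one$ put
$$
[X]=(A\sqcup X\sqcup A')\langle v\colon x\to0,\ \ w\colon1\to y\rangle,
$$
where $v$ and $w$ are closed $R$-cells of degree $0$. For $X=\one$, both $0$ and $1$ denote its only object. We obtain functors
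$$
[\sU]\xrightarrow{\ \iota\ }[\sJ]\xrightarrow{\ q\ }[\one].
$$
The functor $q$ is a push-out of the trivial fibration $A\sqcup\sJ\sqcup A'\to A\sqcup\one\sqcup A'$ along a cofibration. So it is a weak equivalence by (G). In the model case, we apply (G) in the model category of objects under $A\sqcup A'$, where these objects are cofibrant. Thus $q$ is a local quasi-isomorphism.

By Lemma \ref{free}, the maps induced by $q\iota$ on $\Hom(s,t)$, $\Hom(0,t)$ and $\Hom(s,1)$ are the deletions
\begin{equation}\label{eqthree}
\begin{gathered}
T(L,R,U,R,L')\to T(L,R,R,L'),\\
T(U,R,L')\to T(R,L'),\qquad T(L,R,U)\to T(L,R).
\end{gathered}
\end{equation}

\medskip
{\it Step 2: the maps \eqref{eqthree} are quasi-isomorphisms.}
For a $\cP$-category $C$, let $\Mat(C)$ be the $\cP$-category whose objects are finite sequences of objects of $C$ and whose morphisms are matrices. The operations are
$$
\theta(a^1,\dots,a^n)_{i_0i_n}=\sum_{i_1,\dots,i_{n-1}}\theta(a^1_{i_0i_1},\dots,a^n_{i_{n-1}i_n}),
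$$
and $\cP(0)$ acts by diagonal matrices. The axioms hold because $\cP$ is non-symmetric.

Let $Z\subset\Mat(\sU)$ be the full subcategory on the object $z=(0,1)$. The map $\varepsilon$ gives a trivial fibration from $Z$ to the one-object $\cP$-category $Z'$ of upper triangular $2\times2$ matrices over $\cP(0)$. Define functors $\sU\to Z$ and $\sE\to Z'$ by
$$
U\ni u\mapsto\begin{pmatrix}\varepsilon u&u\\0&\varepsilon u\end{pmatrix},
\qquad
\sE(i,j)\ni c\mapsto c\,\gamma^{j-i},\quad\text{where }\gamma=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
$$
The two resulting functors $\sU\to Z'$ agree. So $\sU\to Z$ extends to a functor $\sJ\to Z$ which lifts $\sJ\to\sE\to Z'$. Extend it further to
$$
\Psi\colon[\sJ]\to\Mat([\sU])
$$
by the identity on $A$ and $A'$, and by $v\mapsto(v\ \ 0)$, $w\mapsto\binom0w$.

Let $(a,b)$ be one of $(s,t)$, $(0,t)$, $(s,1)$. Let $\pi\colon[\sJ](a,b)\to[\sU](a,b)$ take $c$ to the entry of $\Psi(c)$ in row $a$ and column $b$. We claim that
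\begin{equation}\label{eqretract}
\pi\iota=\id,\qquad q\iota\pi=q.
\end{equation}

The complex $[\sU](a,b)$ is spanned by operations on strings which contain exactly one element $u\in U$. In the corresponding matrix product, the factors $(v\ \ 0)$ and $\binom0w$, or the choice of row $0$ and column $1$, select the upper right entry $u$. This proves the first identity.

For the second, assign the scalar matrix $(1\ \ 0)$ to $v$, the matrix $\binom01$ to $w$, the matrix $\gamma^{j-i}$ to morphisms in $\sJ(i,j)$, and $1$ to morphisms of $A$ and $A'$. The product of these matrices along a composable string depends only on its ends $a',b'$; call it $\gamma_{a'b'}$. For all $c\in[\sJ](a',b')$ we have
$$
\Mat(q\iota)\big(\Psi(c)\big)=q(c)\,\gamma_{a'b'},
$$
because this holds on generators and is preserved by operations. Now $\gamma_{st}=1$, $\gamma_{0t}=\binom11$ and $\gamma_{s1}=(1\ \ 1)$. The relevant entry is $1$ in each case, which proves \eqref{eqretract}.

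Since $q$ is a local quasi-isomorphism, the first identity shows that the maps \eqref{eqthree} are injective on cohomology. The second shows that they are surjective on cohomology.

Take for $A$ and $A'$ the free $\cP$-categories on linear quivers. They are cofibrant, and $L$, $L'$ become arbitrary representable modules. Hence $\cP$ has a weak unit. This completes the proof of part (1).

\medskip
{\it Step 3: stability.}
Suppose that the structure is a closed model structure, so that Step 2 applies to all string modules. Write $X(\dots)=T(L,\dots,L')$. Let $\sigma\colon X(R)\to X(U,R)$ be the substitution of $\lambda_R$. Then $\partial\sigma=\id$ on cohomology, and we must prove that $\sigma\partial=\id$ on cohomology.

Let $\partial_1,\partial_2\colon X(U,U,R)\to X(U,R)$ delete the first and the second $U$. Let $\sigma_1,\sigma_2\colon X(U,R)\to X(U,U,R)$ substitute $\Delta$ for $U$ and $\lambda_R$ for $R$, respectively. On cohomology,
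$$
\partial_2\sigma_1=\partial_2\sigma_2=\partial_1\sigma_1=\id,\qquad\partial_1\sigma_2=\sigma\partial.
$$
The map $\partial_2$ is obtained from the first map of \eqref{eqthree} by replacing the left argument $R$ by the semi-free module $U$. So it is a quasi-isomorphism, and $\sigma_1=\sigma_2$ on cohomology. Therefore $\sigma\partial=\partial_1\sigma_1=\id$.

Thus the first map of \eqref{eqstable} is a quasi-isomorphism. The second is treated symmetrically. Theorem \ref{main} is proven. \qed

\section{\sc Quillen equivalences}
From now on, $\Cat_\cP(\k)$ carries the structure $(W,\Fib)$ of Theorem \ref{main}. A map of operads $\varphi\colon\cP\to\cQ$ gives an adjunction
\begin{equation}\label{eqadj}
\varphi_!\colon\Cat_\cP(\k)\rightleftarrows\Cat_\cQ(\k)\colon\varphi^*,
\end{equation}
where $\varphi^*$ restricts the operations. As in Lemma \ref{free}, $\varphi_!A$ has the objects of $A$, and the unit of the adjunction is
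\begin{equation}\label{eqadjunit}
A(s,t)=\cP(\bullet)\otimes_\Pi A^\bullet(s,t)\longrightarrow\cQ(\bullet)\otimes_\Pi A^\bullet(s,t)=(\varphi_!A)(s,t).
\end{equation}
Since all objects are fibrant, \eqref{eqadj} is a Quillen equivalence when two conditions hold. First, $\varphi^*$ preserves fibrations and trivial fibrations. Second, for cofibrant $A$, a functor $\varphi_!A\to B$ is a weak equivalence exactly when its adjoint is. We use the same definition for semi-model categories.

Rectification results for a fixed set of objects, or conditional on the existence of the model structures, can be found in [Mu1] and [PSch, Sect.~9.2].

\begin{theorem}\label{quillen}
Having a weak unit is invariant under quasi-isomorphisms of operads. If $\cP$ and $\cQ$ have weak units, then \eqref{eqadj} is a Quillen equivalence if and only if $\varphi$ is a quasi-isomorphism.
\end{theorem}
\begin{proof}
Let $\varphi$ be a quasi-isomorphism. Then $U'=\cQ(1)\otimes_RU$ is a semi-free resolution of $\cQ(0)$. For each input, the map
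$$
\cP(m)\otimes_RU\to\cQ(m)\otimes_RU=\cQ(m)\otimes_{\cQ(1)}U'
$$
is a quasi-isomorphism compatible with deletion. This proves the first claim.

Suppose moreover that the operads have weak units. For a $\cQ$-category $B$ we have $B_{U'}=(\varphi^*B)_U$, and $\Delta$ induces a valid choice of $\Delta$ for $\cQ$. Hence $h(\varphi^*B)=hB$, so $\varphi^*$ preserves and reflects both $W$ and $\Fib$. For cofibrant $A$, the map \eqref{eqadjunit} is a quasi-isomorphism by Lemma \ref{cellular}. Thus the unit $A\to\varphi^*\varphi_!A$ is in $W$. By the two-out-of-three property, \eqref{eqadj} is a Quillen equivalence.

Conversely, for a Quillen equivalence the unit is in $W$ for every cofibrant $A$. If $A$ is free on $0\to\dots\to n$, the unit on $\Hom(0,n)$ is $\varphi\colon\cP(n)\to\cQ(n)$.
\end{proof}

In particular, let $H^*(\cP)\cong\Assoc_+$. The quasi-isomorphisms $\cP\leftarrow\tau_{\le0}\cP\to\Assoc_+$ connect the semi-model category $\Cat_\cP(\k)$ to $\Cat_{dg}(\k)$ by Quillen equivalences.

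\section{\sc Stability of weak units}
\subsection{\sc A sufficient condition}
Call $\cP$ {\it flat} if, for $m=1,2$, tensoring with the right $\Pi\otimes\Pi$-module $\cP(\bullet+m+\bullet)$ preserves quasi-isomorphisms. Conditions of this kind are used to control enveloping operads by Fresse [Fr], and by Muro [Mu3] in his notion of an excellent operad.

\begin{lemma}\label{flat}
A weak unit of a flat operad is stable.
\end{lemma}
\begin{proof}
Let $N$ be the cone of $\cP(\bullet+2+\bullet)\otimes_RU\to\cP(\bullet+1+\bullet)$, where $U$ is attached to one of the two middle inputs. Since $\cP$ is flat and $U$ is semi-free, tensoring with $N$ preserves quasi-isomorphisms. So $N\otimes_{\Pi\otimes\Pi}(L\otimes L')$ can be computed with a semi-free resolution of $L\otimes L'$. As $N$ is acyclic, the result is acyclic. These complexes are the cones of the maps \eqref{eqstable}.
\end{proof}

We say that $\cP$ is {\it semi-free over} a dg suboperad $\cP_0$ if, as a graded operad, it is obtained from $\cP_0$ by freely adjoining a well-ordered set $\Xi$ of operations, and each $d\xi$ involves only $\cP_0$ and earlier elements of $\Xi$. Let $\Assoc_j$ be the operad of non-unital associative algebras with a distinguished idempotent $j$.

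\begin{theorem}\label{flatmain}
Let $\cP$ be semi-free over the initial operad, or over $\Assoc$, $\Assoc_+$ or $\Assoc_j$. Then $\cP$ is flat. Consequently, $\Cat_\cP(\k)$ has a closed model structure of Dwyer--Kan type if and only if $\cP$ has a weak unit.
\end{theorem}
\begin{proof}
The operad has a basis of monomials, defined recursively. An {\it atom} is a variable, or an expression $\xi(u_1,\dots,u_r)$ with $\xi\in\Xi$ and monomials $u_i$, or, in the last case, the symbol $j$. In the four cases a {\it monomial} is, respectively, an atom; a non-empty product of atoms; any product of atoms; a non-empty product of atoms with no two adjacent $j$'s.

A basis of $\cP(\bullet+m+\bullet)$ over $\k$ consists of monomials with $m$ consecutive variables marked. View such a monomial as a tree, and follow the path from the root to the first marked variable. Call the following its {\it left pieces}:
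\begin{itemize}
\item at each symbol $\xi$ on the path, each argument to the left of the path;
\item at each product on the path, the block of all factors to the left of the path. An empty block counts as a piece if $\cP_0=\Assoc_+$, and does not count otherwise.
\end{itemize}
Define the right pieces in the same way, using the last marked variable. Call the monomial {\it reduced} if each of its pieces is a single variable.

Replacing all pieces by variables gives a reduced monomial. Conversely, substituting monomials for the unmarked variables of a reduced monomial gives a monomial with exactly these pieces. So the reduced monomials form a basis of $\cP(\bullet+m+\bullet)$ as a graded right $\Pi\otimes\Pi$-module.

The differential strictly decreases the multiset of symbols from $\Xi$ in a monomial, and reduction does not increase it. Hence this module is semi-free, and $\cP$ is flat. The last claim follows from Lemma \ref{flat} and Theorem \ref{main}.
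\end{proof}

\subsection{\sc A weak unit which is not stable}
\begin{theorem}\label{counter}
Let $\k\ne0$. There are maps of dg operads $\Assoc_+\to\cP\to\Assoc_+$, which are homotopy equivalences in each arity, such that $\Cat_\cP(\k)$ has no closed model structure of Dwyer--Kan type.
\end{theorem}
\begin{proof}
Let $\Gamma$ be the dg algebra with basis $1,c,dc$, where $\deg c=1$ and all products of $c$ and $dc$ vanish. Let $N$ be the left dg $\Gamma$-module with basis $\nu,d\nu$, where $\deg\nu=0$,
$$
c\,\nu=d\nu,
$$
and the other products of $c,dc$ with $\nu,d\nu$ vanish. As complexes, $\Gamma$ is homotopy equivalent to $\k$, and $N$ is contractible.

Let $\cP$ be the operad for which a $\cP$-category is a strictly unital dg category $A$ together with unital dg algebra maps $\Gamma\to A(x,x)$ and maps of left dg $\Gamma$-modules
$$
N\otimes A(x,y)\to A(x,y).
$$
Here $\Gamma$ acts on the source through $N$, and on the target through $A(x,x)$. We write $c_x$ for the image of $c$, and $\nu(a)$ for the image of $\nu\otimes a$. For a cycle $a\in A(x,y)$ we have $d(\nu(a))=c_x\,\nu(a)$.

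The free $\cP$-algebra $F$ on a complex $V$ is the tensor algebra over $\Gamma$ given recursively by
$$
F=\bigoplus_{r\ge0}\big((\Gamma\otimes V)\oplus(N\otimes F)\big)^{\otimes r}\otimes\Gamma.
$$
So $\cP(n)$ is the direct sum of $\Gamma^{\otimes(n+1)}$ and of complexes having $N$ as a tensor factor. Hence the inclusion of $\Assoc_+$, and the projection which kills $c$ and $\nu$, are homotopy equivalences in each arity. We take $U=R$, as in Example \ref{exunit}(1).

Let $A$ have one object $s$, with $A(s,s)=\k$, $c_s=0$ and $\nu=0$. Put $L=A^\bullet(s,s)$ and $L'=Y_0$. By Lemma \ref{free}, the first map of \eqref{eqstable} is the map on $\Hom(s,t)$ of the functor
$$
C=(A\sqcup\one\sqcup\one)\langle s\xrightarrow{u}*\xrightarrow{w}t\rangle
\longrightarrow(A\sqcup\one)\langle s\xrightarrow{w}t\rangle,\qquad u\mapsto1_s.
$$
The element $\nu(u)\,w$ is a cycle, because $c_s=0$. Its image is $\nu(1_s)\,w=0$.

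We show that it is not a boundary. Let $D$ be the $\k$-linear path category of $s\xrightarrow{u}*\xrightarrow{w}t$, with zero differential. Make it a $\cP$-category by letting $c$ act by zero, and letting $\nu$ be the identity on $D(s,*)$ and zero on the other Hom complexes. The evident functor $C\to D$ sends $\nu(u)\,w$ to $uw\ne0$.

Thus the weak unit is not stable, and Theorem \ref{main}(2) applies.
\end{proof}

So the existence of a closed model structure of Dwyer--Kan type is not invariant under quasi-isomorphisms of operads, although the existence of a semi-model structure is.

\section{\sc Weakly unital categories over a commutative ring}
\subsection{\sc The model structures}
Let $A$ be a non-unital dg or $A_\infty$ category, and let $A\oplus\k_A$ be obtained from it by adjoining strict units $1$. A {\it weakly unital structure} on $A$ [KS, Sect.~4] is an $A_\infty$ functor $p\colon A\oplus\k_A\to A$ which restricts to the identity of $A$. Functors are required to commute with all components $p_n$.

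The structure amounts to operations $p_n(z_1,\dots,z_n)$ of degree $1-n$, where each $z_i$ is a variable or the symbol $1$, and at least one is $1$. Their differentials are given by the $A_\infty$ functor identities. Put $j=p_1(1)$. We consider four operads.
\begin{itemize}
\item $\cO'$ is obtained by freely adjoining these operations to $\Assoc$. Its categories are the weakly unital dg categories of [PS2].
\item $\cO$ is the quotient of $\cO'$ by $j^2=j$ and $p_n(1,\dots,1)=0$, $n\ge2$. Its categories form the category $\Cat_{dgwu}(\k)$ of [PS1].
\item $\cO_\infty$ is obtained by freely adjoining the operations to the operad $A_\infty$. Its categories are the weakly unital $A_\infty$ categories.
\item $A_\infty^{hu}$ is the operad of Fukaya's homotopy unital $A_\infty$ algebras. It is free as a graded operad on generators of degree $\le0$, and its projection to $\Assoc_+$ is a quasi-isomorphism over any $\k$; see [Ly], [MT].
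\end{itemize}
The first three also map to $\Assoc_+$: the binary product is preserved, $j$ goes to the unit, and the generators of negative degree go to zero.

\begin{theorem}\label{coh}
Over any commutative ring, the maps from $\cO$, $\cO'$ and $\cO_\infty$ to $\Assoc_+$ are quasi-isomorphisms.
\end{theorem}
The proof is given in Section \ref{sectioncoh}.

\begin{theorem}\label{ks}
Let $\k$ be any commutative ring, and let $\cP$ be one of $\cO$, $\cO'$, $\cO_\infty$, $A_\infty^{hu}$. Then $\Cat_\cP(\k)$ has a cofibrantly generated closed model structure in which all objects are fibrant. Its weak equivalences are the quasi-equivalences. Its fibrations are the local surjections which lift isomorphisms in $H^0$. The inclusion of $\Cat_{dg}(\k)$, with Tabuada's model structure, is the right adjoint of a Quillen equivalence.
\end{theorem}
\begin{proof}
All generators have degree $\le0$; order them by decreasing degree. Then $\cO$ is semi-free over $\Assoc_j$, $\cO'$ is semi-free over $\Assoc$, and the other two are semi-free over the initial operad. All four are quasi-isomorphic to $\Assoc_+$. So they have weak units by Example \ref{exunit}(1), and $hA=H^0(A)$. These weak units are stable by Theorem \ref{flatmain} and Lemma \ref{flat}. Now apply Theorems \ref{main} and \ref{quillen}. For $\Assoc_+$, the classes $W$ and $\Fib$ are those of [Tab].
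\end{proof}

\begin{remark}
For $\cP=\cO$, our weak equivalences and fibrations are those of [PS1]. The generating sets differ: [PS1] uses the strictly unital one-object category $\k$ where we use $\one$. This change is needed even over a field. Indeed, $p_2(1,j)\ne0$ in $\cO(0)$, so there is no functor $\k\to\one$. Hence the RLP against $\varnothing\to\k$ does not force surjectivity on objects.
\end{remark}

\subsection{\sc A proof of Theorem \ref{coh}}\label{sectioncoh}
Let $\cP$ be $\cO'$ or $\cO$, and let $F=\bigoplus_n\cP(n)$ be the free $\cP$-algebra on one cycle $x$ of degree $0$. It is a non-unital dg algebra concentrated in degrees $\le0$. Put $\Lambda=\k[x]$. We must show that $F\to\Lambda$ is a quasi-isomorphism.

The algebra $F^0$ is spanned by the non-empty words in $x$ and $j$. Its boundaries form the ideal generated by the elements $z-jz$ and $z-zj$. So $H^0(F)=\Lambda$. The operations $p_2(1,-)$ and $p_2(-,1)$ show that $[j]$ is a unit of $H(F)$. Hence the unital dg algebra $G=F\oplus\k1$ has $H(G)\cong H(F)\times\k$. We regard $\Lambda$ as a $G$-bimodule.

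\begin{lemma}\label{tor}
The complex $\Lambda\Lotimes_G\Lambda$ has no cohomology in negative degrees.
\end{lemma}
\begin{proof}
For $\cP=\cO'$, the graded algebra $G$ is free on $x$ and on the elements $p_n(z_1,\dots,z_n)$, where each $z_i$ is $1$ or a basis monomial of $F$, and at least one is $1$. For $\cP=\cO$, it is the free product of $\k[j]/(j^2-j)$ with the free algebra on the same generators, the $p_n(1,\dots,1)$ being omitted.

Let $\Omega^1=\ker(G\otimes G\to G)$, with universal derivation $\delta\colon G\to\Omega^1$. As a graded bimodule, it is free on the images under $\delta$ of the free generators, apart from one further summand, generated by $\delta j$, when $\cP=\cO$. This summand is a retract of the dg bimodule $G\otimes G$, because $\k[j]/(j^2-j)\cong\k\times\k$ is separable. Ordering the generators by decreasing degree, we see that $\Cone(\Omega^1\to G\otimes G)$ is a cofibrant bimodule resolution of $G$. Since $G$ and $\Lambda$ are $\k$-free and bounded above,
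\begin{equation}\label{eqtor}
\Lambda\Lotimes_G\Lambda\simeq\Cone(\Omega\to\Lambda\otimes\Lambda),\qquad
\Omega=\Lambda\otimes_G\Omega^1\otimes_G\Lambda.
\end{equation}
For $\cP=\cO$ we have $\delta j=\delta(j^2)=2\,\delta j$ in $\Omega$, so $\delta j=0$ there.

Consider the unnormalized two-sided bar complex $\bigoplus_{n\ge0}\Lambda\otimes G[1]^{\otimes n}\otimes\Lambda$. Define a $\Lambda$-bimodule map $\Phi$ of degree $1$ from it to $\Omega$ by
$$
\Phi[z_1|\dots|z_n]=\delta\,p_n(z_1,\dots,z_n)\quad(n\ge1),\qquad\Phi[\,]=0.
$$
Here we use the sign convention in which $p$ is a twisting cochain. We claim that $\Phi$ is closed. Indeed, apply $\delta$ to the $A_\infty$ functor identity for $p_n$. Its linear terms give the internal differential and the inner faces of the bar complex. In the quadratic terms
$$
\delta(p_i\,p_{n-i})=\delta p_i\cdot p_{n-i}+p_i\cdot\delta p_{n-i},
$$
the undifferentiated factor acts through $\Lambda$. There $p_1(z)$ acts as $z$, and $p_i$ acts as zero for $i\ge2$, by degree. So these terms give exactly the two outer faces.

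Let $D$ be the degenerate subcomplex of the bar complex, spanned by the $[z_1|\dots|z_n]$ with some $z_i=1$. It is acyclic by the normalization theorem [We, Th.~8.3.8]. The description of the generators of $G$ gives a decomposition of complexes
$$
\Omega=\Lambda\,\delta x\,\Lambda\ \oplus\ \Phi(D).
$$
For $\cP=\cO'$, the map $\Phi$ is injective on $D$. For $\cP=\cO$, its kernel on $D$ is the free bimodule on the elements $[1|\dots|1]$ of length $n\ge1$. The differential sends such an element to the previous one, up to sign, if $n$ is even, and to zero if $n$ is odd. So this kernel is acyclic too.

In both cases $\Phi(D)$ is acyclic. Hence \eqref{eqtor} is quasi-isomorphic to the cone of $\Lambda\,\delta x\,\Lambda\to\Lambda\otimes\Lambda$, which is the Koszul resolution of $\Lambda=\k[x]$.
\end{proof}

Let $K=H^{<0}(F)$, and suppose that $K\ne0$. Let $-n$ be the highest degree in which $K$ is non-zero. Consider the Eilenberg--Moore spectral sequence
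$$
\Tor^{H(G)}_i(\Lambda,\Lambda)^q\ \Longrightarrow\ H^{q-i}(\Lambda\Lotimes_G\Lambda),
$$
whose differentials go from $(i,q)$ to $(i-r,q-r+1)$, $r\ge2$. We may replace $H(G)$ by its direct factor $H(F)$, and $\Lambda=H(F)/K$. So $\Tor_i$ is concentrated in degrees $q\le-n$ for $i\ge1$, and $\Tor_1=K/K^2$ equals $K^{-n}$ in degree $-n$. No non-zero differential enters or leaves the position $(1,-n)$. Therefore $H^{-n-1}(\Lambda\Lotimes_G\Lambda)\ne0$, contradicting Lemma \ref{tor}. This proves the theorem for $\cO$ and $\cO'$.

Finally, consider the projection $\cO_\infty\to\cO'$. Filter both operads by the sum of the numbers $n-1$ over all symbols $p_n$ in a monomial. Every term of $dp_n$ lowers this sum. On the associated graded complexes, the projection is a direct sum of tensor products of the maps $A_\infty(m)\to\Assoc(m)$, $m\ge1$, up to shifts. These maps are homotopy equivalences, as the associahedra are contractible. So $\cO_\infty\to\cO'$ is a quasi-isomorphism. \qed

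\end{document}
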